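\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nf}{\mathcal{N}}
\newcommand{\ew}{\lambda}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Autostackability from the pumping lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brittenham, Hermiller and Holt proved that groups which are asynchronously
automatic on prefix-closed normal forms are autostackable. We give a short
proof, in which an edge of the Cayley graph is moved by deleting one loop
from the computation that accepts it. Only elementary facts about regular
languages are used. The same method shortens the proof of their
characterization of autostackability by prefix-rewriting systems. We also
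show that prefix closure can be arranged by enlarging the generating set,
so that all asynchronously automatic groups are autostackable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Automatic structures solve the word problem with finite state automata,
but they do not exist for the fundamental groups of closed Nil and Sol
manifolds~\cite{echlpt}. To reach these groups, Brittenham, Hermiller and
Holt~\cite{bhh} introduced autostackability, a common generalization of
prefix-closed automatic structures and finite convergent rewriting systems.
They established it for closed geometric 3-manifold groups. This was
extended to all closed 3-manifolds by Brittenham, Hermiller and
Susse~\cite{bhs}, and to all compact ones by Gray and Linton~\cite{gl}.
In this paper we give simpler proofs of the two theorems of~\cite{bhh}.

Fix a group $G$, a finite inverse-closed generating set $A$, and a set
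$\nf=\{y_g \mid g\in G\}\subseteq A^*$ of normal forms, one for each
element. Write $e_{g,a}$ for the edge of the Cayley graph labeled $a$ from
$g$ to $ga$. This edge is {\em degenerate} if $y_{ga}=y_ga$ or
$y_g=y_{ga}a^{-1}$ as words, and {\em recursive} otherwise.

\begin{definition}[\cite{bhh}]\label{def:as}
Suppose that $\nf$ contains the empty word. Then $G$ is
{\em autostackable} over $A$ with normal forms $\nf$ if some function
$\phi:\nf\times A\ra A^*$ has the following properties.
\begin{enumerate}
\item The set $graph(\phi)=\{(y,a,\phi(y,a)) \mid y\in\nf,\ a\in A\}$ is
synchronously regular.
\item The image of $\phi$ is finite, $\phi(y,a)$ always represents $a$, and:
\begin{itemize}
\item[(2d)] $\phi(y_g,a)=a$ when $e_{g,a}$ is degenerate.
\item[(2r)] For recursive edges $e'$ and $e_{g,a}$, put $e'<e_{g,a}$ if the
path from $g$ labeled $\phi(y_g,a)$ contains $e'$. Then $<$ generates a
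well-founded strict partial order.
\end{itemize}
\end{enumerate}
If only (2) is required, $G$ is {\em stackable}.
\end{definition}

Section~\ref{sec:bkgd} fixes notation and recalls the language theory that
we need. In Section~\ref{sec:asa} we prove the main result, which is
\cite[Theorem~4.1]{bhh}.

\smallskip
\noindent{\bf Theorem~\ref{thm:asa}.}
{\em If $G$ is asynchronously automatic over $A$ with prefix-closed normal
forms $\nf$, then $G$ is autostackable over $A$ with normal forms $\nf$.}
\smallskip

The proof in~\cite{bhh} first invokes~\cite[Theorem~7.2.4]{echlpt} to bound
the number of consecutive letters that a multiplier automaton reads from
one tape. It then cuts each computation at a canonical place, determined by
the first tape, and checks regularity with auxiliary two-tape automata and
a projection theorem of Rabin and Scott. We keep from~\cite{bhh} the idea of
rerouting an edge through a nearby edge with the same label, found by
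changing the end of a computation. Two changes remove the rest. First, we
measure both the place of the cut and the progress made by the length of
the computation itself. It then does not matter which tape is being read,
and the pumping lemma replaces the boundedness theorem and the estimates
that depend on it. Second, we make no canonical choice: any finite cover
of the edges by regular sets with a common detour will do
(Lemma~\ref{lem:cover}). Later variants of the theorem, for coset automatic
groups~\cite[Theorem~5.1]{bhs} and for weight non-increasing rewriting
systems~\cite[Theorem~A]{declerk}, concern synchronous automata.

In Section~\ref{sec:prs} the same lemma gives the other theorem,
\cite[Theorem~5.3]{bhh}.

\smallskip
\noindent{\bf Theorem~\ref{thm:prs}.}
{\em A group is stackable exactly when it has a bounded convergent
prefix-rewriting system, and autostackable exactly when it has one that is
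also synchronously regular.}
\smallskip

The translations between rewriting rules and the function $\phi$ are those
of~\cite{bhh}. The saving is that the rewriting system can be used as
given, without the processing carried out in~\cite[Proposition~5.2]{bhh}.

Section~\ref{sec:prefix} is a supplement, not needed for either theorem,
in which we remove the hypothesis of prefix closure.

\smallskip
\noindent{\bf Corollary~\ref{cor:all}.}
{\em Every asynchronously automatic group is autostackable. Every automatic
group is automatic with prefix-closed normal forms over some finite
generating set.}
\smallskip

Whether an automatic group must have a prefix-closed automatic structure
with uniqueness is asked in~\cite[Section~2.5]{echlpt}, and is listed as
open in~\cite{gilman} and~\cite{bhh}. Our construction enlarges the
generating set, and says nothing about the question for a prescribed one.

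\section{Notation and background}\label{sec:bkgd}

\subsection{Normal forms}\label{sub:nf}

The alphabet $A$ carries an involution $a\mapsto a^{-1}$ inducing inversion
in $G$, and $w^{-1}$ is the formal inverse of a word $w$. We write $l(w)$
for length, $\ew$ for the empty word, and $=_G$ for equality in $G$. A word
also names the vertex that it represents, as in $y_w$ and $e_{w,a}$.

Suppose that $\nf$ is prefix-closed. Then $\ew\in\nf$, and the edges on the
path from $1$ labeled by a normal form are degenerate, in both directions.
For $y\in\nf$, the edge $e_{y,a}$ is degenerate exactly when $y$ lies in
\[
D_a:=\{y\in\nf \mid ya\in\nf \text{ or } y \text{ ends with } a^{-1}\}.
\]

\subsection{Regular languages}\label{sub:reg}

Regular languages are those accepted by finite state automata,
deterministic or not. They are closed under Boolean operations,
concatenation, homomorphic images and preimages, and the quotients
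$L/s:=\{x \mid xs\in L\}$; see~\cite[Chapters~2 and~3]{hu}. In particular
$D_a$ is regular if $\nf$ is.

A tuple of words can be read as one word over an alphabet of tuples, after
padding its entries on the right to a common length. A set of tuples is
{\em synchronously regular} if these padded words form a regular language.
Such sets are closed under finite unions and intersections, and their
first coordinates form regular languages.

\begin{lemma}\label{lem:sync}
Let $P$ be $A^*\times\{a\}\times\{u\}$ or $\{(ws,wt)\mid w\in A^*\}$, with
$a,u,s,t$ fixed. A subset of $P$ is synchronously regular if and only if
its set of first coordinates is regular.
\end{lemma}

\begin{proof}
The padded words of $P$ form a regular language, on which the homomorphism
that reads off the first coordinate is injective. Take images and preimages
under this homomorphism.
\end{proof}

Consider a finite directed graph with edges labeled by pairs of words. The
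labels of the paths from a given initial vertex to a given final vertex
form a {\em rational} relation $L\subseteq A^*\times A^*$. An asynchronous
two-tape automaton is such a graph: label a transition $(b,\ew)$,
$(\ew,b)$ or $(\ew,\ew)$ according as it reads $b$ from the first tape, $b$
from the second tape, or an end marker. The group $G$ is
{\em asynchronously automatic} with normal forms $\nf$ if $\nf$ is regular
and each relation
\[
L_a:=\{(y_g,y_{ga}) \mid g\in G\}\qquad (a\in A)
\]
is accepted by such an automaton. We will use only that $L_a$ is rational,
a point of view taken by Gilman~\cite{gilman}.

As usual (see~\cite{nivat}), we put both tapes into one word. Let $\bar A$
be a disjoint copy of $A$, and define homomorphisms
$p,q:(A\cup\bar A)^*\ra A^*$ by $p(b)=q(\bar b)=b$ and
$p(\bar b)=q(b)=\ew$. Replacing each edge label $(u,v)$ by the word
$u\bar v$ gives a regular language $K$ with
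\begin{equation}\label{eq:K}
L=\{(p(w),q(w)) \mid w\in K\}.
\end{equation}
Note that $l(w)=l(p(w))+l(q(w))$.

\section{Asynchronously automatic groups}\label{sec:asa}

Let $\prec$ be a well-founded strict partial order on the directed edges of
the Cayley graph. Call a word $u$ a {\em detour} for $e_{g,a}$ if $u=_Ga$
and every recursive edge $e'$ on the path from $g$ labeled $u$ satisfies
$e'\prec e_{g,a}$.

\begin{lemma}\label{lem:cover}
Let $\nf$ be prefix-closed and regular. Suppose that for each $a\in A$
there are regular sets $X_1,\dots,X_m\subseteq\nf$ and words
$u_1,\dots,u_m$ such that
\begin{itemize}
\item[(a)] $u_i$ is a detour for $e_{y,a}$ whenever $y\in X_i$, and
\item[(b)] the $X_i$ cover all but finitely many words of
$\nf\setminus D_a$.
\end{itemize}
Then $G$ is autostackable over $A$ with normal forms $\nf$. Without the
regularity assumptions, $G$ is stackable.
\end{lemma}

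\begin{proof}
For each word $y$ missed in (b), add to the list the set $\{y\}$ with the
detour $y^{-1}y_{ya}$, which crosses only degenerate edges. Put $X_0:=D_a$
and $u_0:=a$. Define $\phi(y,a):=u_i$, where $i$ is least with $y\in X_i$.
Then $e'<e$ implies $e'\prec e$, so Definition~\ref{def:as}(2) holds. The
graph of $\phi$ is the finite union of the sets
$(X_i\setminus\bigcup_{j<i}X_j)\times\{a\}\times\{u_i\}$, which in the
regular case are synchronously regular by Lemma~\ref{lem:sync}.
\end{proof}

\begin{theorem}\label{thm:asa}
If $G$ is asynchronously automatic over $A$ with prefix-closed normal forms
$\nf$, then $G$ is autostackable over $A$ with normal forms $\nf$. It is
enough that $\nf$ be prefix-closed and regular, and each $L_a$ rational.
\end{theorem}

\begin{proof}
Give $e_{g,a}$ the {\em height} $l(y_g)+l(y_{ga})$, and let $e'\prec e$
mean that $e'$ has smaller height than $e$. Fix $a\in A$, take $K$ as
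in~\eqref{eq:K} for the relation $L_a$, and let $n$ be the number of states
of an automaton accepting $K$. Each $w\in K$ describes an edge $e(w)$
labeled $a$, whose endpoints have normal forms $p(w)$ and $q(w)$. Its
height is $l(w)$, and every edge labeled $a$ arises in this way.

For each of the finitely many pairs of words $s,t$ over $A\cup\bar A$ with
$l(t)<l(s)\le n$, put
\[
X_{s,t}:=\{p(xs) \mid xs,\,xt\in K\},\qquad
u_{s,t}:=p(s)^{-1}p(t)\,a\,q(t)^{-1}q(s).
\]
The set $X_{s,t}=p\big((K/s\cap K/t)s\big)$ is a regular subset of $\nf$.
We check the two conditions of Lemma~\ref{lem:cover}.

(a) If $xs,xt\in K$, then $u_{s,t}$ labels the path
\[
p(xs)\xrightarrow{p(s)^{-1}}p(x)\xrightarrow{p(t)}p(xt)
\xrightarrow{\ a\ }q(xt)\xrightarrow{q(t)^{-1}}q(x)
\xrightarrow{q(s)}q(xs)
\]
between the endpoints of $e(xs)$. The middle step is the edge $e(xt)$, of
height $l(xt)<l(xs)$. The other four steps run along the normal forms
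$p(xs)$, $p(xt)$, $q(xt)$ and $q(xs)$, so they cross only degenerate edges.
Thus $u_{s,t}$ is a detour for $e(xs)$.

(b) If $w\in K$ and $l(w)\ge n$, write $w=xs$ with $l(s)=n$. In accepting
$w$, the automaton repeats a state while it reads $s$. Deleting this loop
from $s$ leaves a shorter word $t$ with $xt\in K$, so $p(w)\in X_{s,t}$.
Only finitely many $w\in K$ have $l(w)<n$.
\end{proof}

\section{Rewriting systems}\label{sec:prs}

Let $B$ be a finite alphabet, and let $R\subseteq B^*\times B^*$ be a set
of rules presenting $G$ as a monoid. Write $uz\ra vz$ for $(u,v)\in R$ and
$z\in B^*$, and use $\ra^*$ and $\ra^+$ for sequences of at least zero and
at least one such steps. Following~\cite{bhh}, we call $R$ a
{\em convergent prefix-rewriting system} if every sequence of steps is
finite and each element of $G$ has exactly one irreducible representative.
It is {\em bounded} if, for some $k$, every rule has the form $(ws,wt)$
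with $l(s),l(t)\le k$.

\begin{theorem}\label{thm:prs}
A group is stackable exactly when it has a bounded convergent
prefix-rewriting system, and autostackable exactly when it has one that is
also synchronously regular.
\end{theorem}

\begin{proof}
Let $R$ be such a system over $B$, with bound $k$. Let $A:=B\cup B^{-1}$,
where $B^{-1}$ consists of new letters. The irreducible words form a
prefix-closed set $\nf\subseteq B^*$ of normal forms. For $y,y'\in\nf$ and
$a,b\in B$, put
\[
e_{y',b}\prec e_{y,a}\quad\text{if}\quad ya\ra^+y'bz
\text{ for some } z\in B^*.
\]
Rewriting steps remain valid when a suffix is appended, so this relation is
transitive, and an infinite descending chain would give an infinite
sequence of steps. Extend it by placing all edges with labels in $B$ below
all edges with labels in $B^{-1}$.

We apply Lemma~\ref{lem:cover}. For $a\in B^{-1}$, take the single set
$\nf$ with the detour $y_a\in B^*$. For $a\in B$, take
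\[
X_{s,t}:=\{ws\in\nf \mid (wsa,wt)\in R\},\qquad u_{s,t}:=s^{-1}t,
\]
for all $s,t\in B^*$ of length at most $k+1$. If $y\in\nf\setminus D_a$,
then $ya$ is reducible and $y$ is not, so $ya$ is the left side of a rule
and $y$ lies in some $X_{s,t}$. This is (b). For (a), let
$y=ws\in X_{s,t}$. Then $s^{-1}t=_Ga$, and $s^{-1}$ runs back along $y$
through degenerate edges. Each remaining edge of the path is $e_{y',b}$,
where $t=t'bz$ and $y'=y_{wt'}$. It lies below $e_{y,a}$ because
$ya\ra wt'bz\ra^*y'bz$. Hence $G$ is stackable. If $R$ is synchronously
regular, then its set $U$ of left sides is regular, and so is
$\nf=B^*\setminus UB^*$. The left sides of the rules $(wsa,wt)$ with $s,t$
fixed form a regular set $U_{s,t}$ by Lemma~\ref{lem:sync}, so
$X_{s,t}=\nf\cap(U_{s,t}/a)$ is regular, and $G$ is autostackable.

Conversely, let $\nf$ and $\phi$ satisfy Definition~\ref{def:as}(2). We
first recover the fact, due to Brittenham and Hermiller (see~\cite{bhh}),
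that $\nf$ is prefix-closed. By induction on the order in (2r), the ends of
every edge are joined by a path of degenerate edges, and so every vertex is
joined to $1$ by such a path. Across a degenerate edge, the normal form
gains or loses a last letter. So the property that all prefixes of $y_g$
lie in $\nf$ spreads from $y_1=\ew$ to every $y_g$.

Let $R$ contain one rule for each $y\in\nf$ and $a\in A$ with
$ya\notin\nf$. The rule is $(ya,y\phi(y,a))$ if $e_{y,a}$ is recursive.
Otherwise $y=wa^{-1}$ for some $w$, and the rule is $(wa^{-1}a,w)$. These
rules are bounded and hold in $G$. No rule applies to a word in $\nf$.
Exactly one applies to any other word, namely the rule for its shortest
prefix outside $\nf$.

We claim that $ya\ra^*y_{ya}$ for all $y\in\nf$ and $a\in A$. This is clear
if $e_{y,a}$ is degenerate. Otherwise $ya\ra y\phi(y,a)$, and by induction
on the order in (2r) we may apply the claim to the letters of $\phi(y,a)$
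in turn. It follows, letter by letter, that every word rewrites to its
normal form. Therefore $R$ presents $G$, and since there is never a choice
of step, $R$ is convergent.

Finally, by (2d) and (2r), $e_{y,a}$ is recursive exactly when
$\phi(y,a)\ne a$. So $R$ is a finite union of sets
\[
\{(ya,yu) \mid \phi(y,a)=u\}\ \ (u\ne a)\qquad\text{and}\qquad
\{(wa^{-1}a,w) \mid wa^{-1}\in\nf\}.
\]
If $graph(\phi)$ is synchronously regular, Lemma~\ref{lem:sync} shows that
each set $\{y \mid \phi(y,a)=u\}$ is regular, as is their union $\nf$, and
then that $R$ is synchronously regular.
\end{proof}

A finite convergent rewriting system $S$ has the same rewriting steps as
the prefix-rewriting system $\{(ws,wt) \mid (s,t)\in S,\ w\in B^*\}$, which
is bounded and synchronously regular. So, as in~\cite[Corollary~5.4]{bhh},
groups with such a system are autostackable.

\section{Prefix closure}\label{sec:prefix}

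We now make an arbitrary regular set of normal forms prefix-closed, by
cutting each word into blocks and rounding each cut point to a nearby
normal form.

\begin{proposition}\label{prop:prefix}
Let $\nf$ be a regular set of normal forms for $G$ over $A$. There are a
finite inverse-closed generating set $B$, a prefix-closed regular set
$\nf'$ of normal forms over $B$, a word $c_0\in\nf$, and a bijection
$y\mapsto y'$ from $\nf$ to $\nf'$, such that $y'=_Gc_0^{-1}y$ and the
relation $T:=\{(y,y') \mid y\in\nf\}$ is rational.
\end{proposition}

\begin{proof}
Take a deterministic automaton for $\nf$ with $n$ states. For each prefix
$x$ of a word in $\nf$, let $c(x)$ be the shortlex least word with
$xc(x)\in\nf$. Then $c(x)$ depends only on the state reached by $x$, and
$l(c(x))<n$. Let $B$ be the ball of radius $3n$ in $G$, viewed as an
alphabet, and write $[v]\in B$ for the element represented by a word $v$ of
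length at most $3n$.

Put $c_0:=c(\ew)$ and $c_0':=\ew$. Write any other $y\in\nf$ as
$y=u_1\cdots u_mv$, where each $u_i$ has length $n$ and $m\ge0$ is least
such that $l(v)<2n$. With $c_i:=c(u_1\cdots u_i)$, define
\[
y':=[c_0^{-1}u_1c_1]\,[c_1^{-1}u_2c_2]\cdots[c_{m-1}^{-1}u_mc_m]\,
[c_m^{-1}v].
\]
Then $y'=_Gc_0^{-1}y$, so the words $y'$ are distinct and form a set $\nf'$
of normal forms. For $1\le i\le m$ we have $n\le l(u_ic_i)<2n$, so the
normal form $u_1\cdots u_ic_i$ is cut into the blocks $u_1,\dots,u_{i-1}$
and the remainder $u_ic_i$. Hence $(u_1\cdots u_ic_i)'$ is the prefix of
$y'$ of length $i$, and $\nf'$ is prefix-closed.

Form a graph whose vertices are the states reached by prefixes $x$ of
normal forms, together with a new final vertex. Join the state of $x$ to
the state of $xu$ by an edge labeled $(u,[c(x)^{-1}uc(xu)])$ whenever
$l(u)=n$ and $xu$ is again such a prefix. Join it to the final vertex by an
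edge labeled $(v,[c(x)^{-1}v])$ whenever $n\le l(v)<2n$ and $xv\in\nf$. The
paths from the initial state to the final vertex give exactly the pairs
$(y,y')$ with $l(y)\ge n$. Only finitely many pairs remain, so $T$ is
rational, and its projection $\nf'$ is regular by~\eqref{eq:K}.
\end{proof}

We use two standard results. Rational relations are closed under
composition~\cite{em}. A regular set of normal forms gives an automatic
structure exactly when there is a constant $k$ such that the normal form
paths to any two adjacent vertices are at most $k$ apart at every
time~\cite[Theorem~2.3.5]{echlpt}, and every automatic group has such a
set~\cite[Theorem~2.5.1]{echlpt}.

\begin{corollary}\label{cor:all}
Every asynchronously automatic group is autostackable. Every automatic
group is automatic with prefix-closed normal forms over some finite
generating set.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:prefix} to the normal forms $\nf$ of the given
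structure. For $y,z\in\nf$ and $b=[a_1\cdots a_r]\in B$, with $r\le3n$, we
have $y'b=_Gz'$ if and only if $ya_1\cdots a_r=_Gz$. So the relation $L_b$
for $\nf'$ is the composite of $T^{-1},L_{a_1},\dots,L_{a_r},T$. It is
therefore rational, and Theorem~\ref{thm:asa} applies.

Suppose now that $\nf$ is automatic, with constant $k$, and that
$y'b=_Gz'$. In the word metric of $A$, the paths labeled $y$ and $z$ from
$1$ stay within $3nk$ of each other. By the formula for $y'$, the path
labeled $y'$ from $c_0$ is at time $i$ within $n$ of the position of the
path $y$ at time $ni$, and likewise for $z'$. So the paths labeled $y'$ and
$z'$ stay within $3nk+2n$ of each other. Distances over $B$ are no larger,
and hence $\nf'$ is automatic.
\end{proof}

\end{document}
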